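\documentclass[a4paper,12pt]{article}
\usepackage[a4paper, total={15cm, 23.7cm}]{geometry}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}_2}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Existence, multiplicity and nonexistence of theta-shaped geodesic nets in positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
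A $\theta$-net in a Riemannian manifold is an embedded graph made of three geodesic arcs which join two points and meet there at $120^\circ$. Nabutovsky and Parsch asked whether every closed manifold of dimension $n\geq3$ contains one. We observe that the round real projective space does not. Our main theorem shows that this example is a borderline case: if $\sec\geq1$ and the injectivity radius exceeds $\pi/2$, then there are at least $n-2$ distinct $\theta$-nets. In particular, this holds in every simply connected strictly quarter-pinched manifold of dimension $n\geq 3$. The proof uses equivariant Morse theory relative to the configurations in which two edges coincide.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{An overview}
Let $M$ be a closed connected smooth Riemannian manifold of dimension $n$. We look for two points $p,q\in M$ and three nonconstant geodesics $\gamma_1,\gamma_2,\gamma_3:[0,1]\to M$ such that
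\begin{equation}\label{e:theta}
\left\{
\begin{array}{l}
\gamma_i(0)=p,\quad \gamma_i(1)=q,\qquad i=1,2,3,\\[2pt]
u_1+u_2+u_3=0\ \mbox{ in }T_pM,\qquad v_1+v_2+v_3=0\ \mbox{ in }T_qM.
\end{array}
\right.
\end{equation}
Here $u_i$ and $v_i$ are the unit vectors at $p$ and $q$ which point into $\gamma_i$. The second line says that the three edges meet at angles $2\pi/3$ at both ends.

\begin{definition}
A \emph{$\theta$-net} is the image of an embedded solution of Problem (\ref{e:theta}). That is, $p\neq q$, each $\gamma_i$ is injective, and different edges meet only at $p$ and $q$.
\end{definition}

A $\theta$-net is stationary for the length, and it is the simplest closed geodesic net which contains no closed geodesic. Heppes \cite{Heppes} classified the nets with triple junctions on the round $2$-sphere, where the $\theta$-nets consist of three meridians. Hass and Morgan \cite{HM} proved that every metric on $S^2$ sufficiently close to the round one has a $\theta$-net. Adelstein, Fromm, Nelakanti, Roth and Weiss \cite{AFNRW} studied the question on doubled polygons.

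In higher dimensions, Nabutovsky and Rotman \cite{NR05,NR07} used Morse theory on maps from graphs to find short stationary nets. When $H_2(M)\neq0$, the net found in \cite{NR05} is a solution of Problem (\ref{e:theta}), a pair of loops with a common base point, or a closed geodesic. The argument does not decide which case occurs, because edges can collapse under a length decreasing flow. Likewise, the generic density theorem of Liokumovich and Staffa \cite{LS} does not prescribe the shape of the nets. The survey of Nabutovsky and Parsch \cite{NP}, where geodesic nets are embedded by definition, singles out this collapse as the main obstacle. It poses the following question.

\medskip
\noindent{\bf Question} (\cite[Problem 2.0.3]{NP}). Does every closed Riemannian manifold of dimension at least $3$ contain a $\theta$-net?
\medskip

This paper has two aims. The first is to show that the answer is negative, by an elementary example of constant curvature. The second, which takes most of the work, is to prove existence and multiplicity under a curvature condition that is sharp because of this example. We know of no earlier existence theorem for $\theta$-nets under an explicit pinching condition in dimension $n\geq3$. The following special case illustrates the result.

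\begin{theorem}\label{t:pinched}
Let $M$ be a closed simply connected manifold of dimension $n\geq3$ with $\frac14<\sec\leq1$. Then $M$ contains at least $n-2$ distinct $\theta$-nets.
\end{theorem}

One may compare it with the theorems of Ballmann, Thorbergsson and Ziller \cite{BTZ} on closed geodesics in pinched manifolds.

\subsection{Main results and main tools}
No upper curvature bound is needed. It can be replaced by a lower bound on the injectivity radius.

\begin{theorem}\label{t:existence}
Let $M$ be a closed connected Riemannian manifold of dimension $n\geq3$ with
\begin{equation}\label{e:H}
\sec\geq1,\qquad \inj(M)>\frac{\pi}{2}.
\end{equation}
Then one of the following holds.
\begin{itemize}
\item[$(1).$] $M$ contains infinitely many $\theta$-nets;
\item[$(2).$] $M$ contains $n-2$ $\theta$-nets of pairwise different lengths.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{t:pinched} follows from Theorem \ref{t:existence}. Indeed, $\delta:=\min\sec>\frac14$, and Klingenberg's estimate \cite{Kl,CE} gives $\inj(M)\geq\pi$. After the metric is multiplied by $\delta$, we have $\sec\geq1$ and $\inj(M)\geq\pi\sqrt\delta>\pi/2$.
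\end{remark}

The next result answers the question above.

\begin{theorem}\label{t:nonexistence}
For every $n\geq2$, the real projective space $\mathbb{RP}^n$ with its metric of constant curvature $1$ contains no $\theta$-net.
\end{theorem}

\begin{remark}
1). Since $\inj(\mathbb{RP}^n)=\pi/2$, the strict inequality in (\ref{e:H}) cannot be relaxed to a weak one. For the same reason, Theorem \ref{t:pinched} fails without simple connectivity.\\
2). The space $\mathbb{RP}^n$ does carry non-embedded solutions of Problem (\ref{e:theta}), with $p=q$. We do not decide whether a possibly non-embedded solution exists in every closed manifold.\\
3). We also leave open whether every metric on a sphere has a $\theta$-net, and we do not claim that the number $n-2$ is optimal.
\end{remark}

The main tool is Morse theory for a regularized length on the space of triples of paths with common endpoints. The symmetric group $S_3$ permutes the edges. We work relative to the set $\cY$ where two edges coincide, which every equivariant gradient flow preserves. Multiplicity comes from the powers of the characteristic class of a free involution, as in the index theory of Fadell and Rabinowitz \cite{FR}. Comparison between the length and the index of a geodesic is classical, cf. \cite{Milnor,BTZ}. Here it is combined with Toponogov's theorem to prove embeddedness.

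\subsection{The idea and the organization of this paper}
A closed geodesic can be viewed as a degenerate $\theta$-graph in three ways, according to which edge remains long. This gives three homology classes of degree $n-1$ which are independent in $\cY$. In the whole space their sum is zero. Some critical point outside $\cY$ has to account for this relation. The paper is arranged as follows.
\begin{itemize}
\item[$(1).$] Section 2 introduces the functional, describes its critical points, and gives the index estimates and a comparison lemma for geodesic bigons.
\item[$(2).$] Theorem \ref{t:existence} is proved in Section 3.
\begin{itemize}
\item[$(2.1).$] In Subsection \ref{s:embedded} we show that a critical point outside $\cY$ of index at most $2n-3$ is a $\theta$-net.
\item[$(2.2).$] In Subsection \ref{s:homology} we find a chain of $n-2$ relative homology classes in degrees $n,\dots,2n-3$.
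\item[$(2.3).$] In Subsections \ref{s:levels} and \ref{s:proof} we show that each class in the chain needs its own level of $\theta$-nets.
\end{itemize}
\item[$(3).$] Theorem \ref{t:nonexistence} is proved in Section 4. The appendix contains the computation of the second variation.
\end{itemize}

\noindent{\bf Notations.} Homology is singular homology with coefficients in $\F$. The Riemannian distance is $d$. The Morse index of a critical point $\gamma$ is $\ind(\gamma)$.

\section{The variational settings}
In Sections 2 and 3 we assume (\ref{e:H}) and $n\geq3$. Multiplying the metric by a constant slightly smaller than $1$, we may suppose that
\begin{equation}\label{e:H2}
\sec>1,\qquad r:=\inj(M)>\frac\pi2 .
\end{equation}
We fix a number $\varepsilon$ with
\[
0<\varepsilon<\min\{2r-\pi,\ r/5\}.
\]

\subsection{Basic settings and results}
We will use the following standard fact many times.

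\begin{lemma}\label{l:2r}
Two distinct geodesics $[0,1]\to M$ with the same initial point and the same endpoint have total length at least $2r$. In particular, a nonconstant geodesic loop has length at least $2r$.
\end{lemma}
\begin{proof}
Let $p$ be the initial point. If the total length is less than $2r$, both curves stay at distance less than $r$ from $p$. A geodesic from $p$ of length at least $r$ reaches distance $r$, so both are shorter than $r$. They then coincide, because $\exp_p$ is injective on the open ball of radius $r$.
\end{proof}

Consider the Hilbert manifold
\[
\cX=\big\{\gamma=(\gamma_1,\gamma_2,\gamma_3)\in H^1([0,1],M)^3\ \big|\ \gamma_1(0)=\gamma_2(0)=\gamma_3(0),\ \gamma_1(1)=\gamma_2(1)=\gamma_3(1)\big\}.
\]
We write $p$ and $q$ for the common endpoints. The group $S_3$ acts on $\cX$ by permuting the edges. For $\{i,j,k\}=\{1,2,3\}$ put
\[
\cY_i=\{\gamma_j=\gamma_k\},\qquad \cY=\cY_1\cup\cY_2\cup\cY_3,\qquad \cP=\{\gamma_1=\gamma_2=\gamma_3\}.
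\]
Then $\cY_i$ is the fixed set of a transposition, and any two of the $\cY_i$ meet exactly in $\cP$. The action is free on $\cX\setminus\cY$.

Choose a smooth nondecreasing function $\psi:[0,\infty)\to[0,1]$ which is a positive multiple of $t$ near $t=0$ and equals $1$ for $t\geq\varepsilon$. Define
\[
\varphi(E)=\sqrt E+\int_{\sqrt E}^\infty(1-\psi(t))\,dt,\qquad\mbox{so that}\qquad\varphi'(E)=\frac{\psi(\sqrt E)}{2\sqrt E}>0 .
\]
The function $\varphi$ is smooth on $[0,\infty)$. Moreover $\varphi(E)\geq\sqrt E$, with equality for $E\geq\varepsilon^2$, and $\varphi(0)\leq\varepsilon$. Our functional is
\begin{equation}\label{e:f}
f(\gamma)=\sum_{i=1}^3\varphi\big(E(\gamma_i)\big),\qquad E(\gamma_i)=\int_0^1|\gamma_i'|^2\,dt .
\end{equation}
It is smooth and $S_3$-invariant. By the first variation formula, $\gamma$ is critical if and only if each $\gamma_i$ is a geodesic, of length $\ell_i$ say, and
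\begin{equation}\label{e:balance}
\sum_{i=1}^3\psi(\ell_i)u_i=0,\qquad\sum_{i=1}^3\psi(\ell_i)v_i=0 .
\end{equation}
Terms with $\ell_i=0$ are omitted. If all $\ell_i\geq\varepsilon$, then $\gamma$ solves Problem (\ref{e:theta}) and $f(\gamma)$ is its length.

We use the usual finite dimensional reduction. Given $C>0$, fix an integer $N>(C/r)^2$. If $f(\gamma)<C$, then each arc $\gamma_i|_{[(k-1)/N,\,k/N]}$ is shorter than $r$. Let $X\subset\{f<C\}$ consist of the triples for which all these arcs are geodesics. The construction of \cite[\S16]{Milnor}, applied to each edge, gives the following.

\begin{proposition}\label{p:finite}
\begin{itemize}
\item[$(I)$] The break points identify $X$ with an open invariant subset of $M^{3N-1}$. The function $f$ is smooth on $X$, and $X\cap\{f\leq c\}$ is compact for $c<C$.
\item[$(II)$] There is an $S_3$-equivariant deformation retraction of $\{f<C\}$ onto $X$ which does not increase $f$. Being equivariant, it preserves $\cY$.
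\item[$(III)$] The critical points of $f|_X$ are the critical points of $f$ in $\{f<C\}$. If $\Hess f$ is negative definite on a $k$-dimensional subspace of $T_\gamma\cX$, then $\gamma$ has index at least $k$ in $X$.
\end{itemize}
\end{proposition}

For the last assertion, note that the retraction $\rho$ onto $X$ is smooth, fixes $\gamma$ and satisfies $f\circ\rho\leq f$. From now on, indices are computed in $X$. We write $Y_i$, $Y$ and $P$ for the intersections of $\cY_i$, $\cY$ and $\cP$ with $X$.

\subsection{The three types of critical points}

\begin{lemma}\label{l:types}
Let $\gamma\in X$ be a critical point of $f$.
\begin{itemize}
\item[$(1).$] If $\gamma\in P$, then $\gamma$ is constant and $f(\gamma)\leq3\varepsilon$. If $\gamma\notin P$, then $f(\gamma)\geq2r$.
\item[$(2).$] If $\gamma\in Y_i\setminus P$, then the two equal edges are shorter than $\varepsilon$. Moreover, $\Hess f$ is positive definite on the $(-1)$-eigenspace in $T_\gamma X$ of the transposition which fixes $\gamma$.
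\item[$(3).$] If $\gamma\notin Y$, then $\ell_i+\ell_j\geq2r$ for all $i\neq j$.
\end{itemize}
\end{lemma}
\begin{proof}
On $P$, equation (\ref{e:balance}) gives $\psi(\ell_1)=0$, so $\gamma$ is constant. The rest of $(1)$, and $(3)$, follow from Lemma \ref{l:2r}.

For $(2)$, let $\gamma_2=\gamma_3$. By (\ref{e:balance}), $2\psi(\ell_2)=\psi(\ell_1)\leq1$, and hence $\ell_2<\varepsilon$. The $(-1)$-eigenspace consists of the fields $V=(0,W,-W)$ with $W$ vanishing at both ends. For such a field $dE(W)=0$, so
\[
\Hess f(V,V)=2\varphi'(\ell_2^2)\,\Hess E(W,W).
\]
This is positive for $W\neq0$, because $\gamma_2$ is shorter than $r$ and has no conjugate points.
\end{proof}

\subsection{Index estimates}
Let $\gamma$ be a critical point, and parametrize its edges by the arc length $s$ measured from $p$. Let $V=(V_1,V_2,V_3)\in T_\gamma\cX$ be smooth on each edge. Assume that $V_i\equiv0$ whenever $\ell_i\leq\varepsilon$, and that the tangential part of each $V_i$ is an affine function of $s$. Write $V_i^\perp$ for the normal part and $T_i$ for the unit tangent. Then
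\begin{equation}\label{e:second}
\Hess f(V,V)=\sum_{i=1}^3\int_0^{\ell_i}\Big(|\nabla_sV_i^\perp|^2-\langle R(V_i^\perp,T_i)T_i,V_i^\perp\rangle\Big)ds ,
\end{equation}
as we check in the appendix. Since $\sec>1$, it follows that
\begin{equation}\label{e:Q}
\Hess f(V,V)<Q(V):=\sum_{i=1}^3\int_0^{\ell_i}\Big(|\nabla_sV_i^\perp|^2-|V_i^\perp|^2\Big)ds
\end{equation}
unless all the $V_i^\perp$ vanish identically.

\begin{lemma}\label{l:index}
Let $\gamma\in X\setminus Y$ be a critical point with $\ind(\gamma)\leq2n-3$, labelled so that $\ell_1\geq\ell_2\geq\ell_3$. Then
\begin{itemize}
\item[$(1).$] $\ell_1<2\pi$, $\ \frac\pi2<\ell_2<\pi$ and $\ell_3>\varepsilon$. In particular, $\gamma$ solves Problem (\ref{e:theta});
\item[$(2).$] if $\ell_1>\pi$, then $\cot\ell_1+\cot\ell_2+\cot\ell_3>0$.
\end{itemize}
\end{lemma}
\begin{proof}
$(1)$. Let $W$ be a parallel normal field along $\gamma_i$. For the field $\sin(k\pi s/\ell_i)W$ on $\gamma_i$, extended by zero to the other edges, we have
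\[
Q=\frac{\ell_i}{2}\Big(\frac{k^2\pi^2}{\ell_i^2}-1\Big)|W|^2,
\]
and different values of $k$ give $Q$-orthogonal fields. By (\ref{e:Q}), an edge of length at least $\pi$ carries $n-1$ negative directions, and an edge of length at least $2\pi$ carries $2n-2$. Hence $\ell_1<2\pi$ and $\ell_2<\pi$. Lemma \ref{l:types}(3) now gives $\ell_2\geq r>\pi/2$ and $\ell_3\geq2r-\ell_2>2r-\pi>\varepsilon$.

$(2)$. Suppose that $\ell_1>\pi$ and $\sum_i\cot\ell_i\leq0$. The vectors $v_1,v_2,v_3$ span a plane $\Pi\subset T_qM$. Take
\[
\xi=\zeta+t\,v_1,\qquad \zeta\in\Pi^\perp,\quad t\in\mathbb R,
\]
and take a parallel normal field $W$ along $\gamma_1$. Let $\xi_i^\perp$ and $\xi_i^\top$ be the parallel fields along $\gamma_i$ whose values at $q$ are the normal and the tangential part of $\xi$. Set
\[
V_i=\frac{\sin s}{\sin\ell_i}\,\xi_i^\perp+\frac{s}{\ell_i}\,\xi_i^\top+\delta_{i1}\sin\Big(\frac{\pi s}{\ell_1}\Big)W .
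\]
Each $V_i$ vanishes at $p$ and equals $\xi$ at $q$, so $V\in T_\gamma\cX$. These fields form a space of dimension $(n-2)+1+(n-1)=2n-2$, and only the zero field among them has vanishing normal part.

The function $\sin s$ solves $h''+h=0$, and $\sin(\pi s/\ell_1)$ vanishes at both ends of $\gamma_1$. So $Q(V)$ has no mixed terms. Since $|\xi_1^\perp|^2=|\zeta|^2$ and $|\xi_2^\perp|^2=|\xi_3^\perp|^2=|\zeta|^2+\frac34t^2$, we obtain
\[
Q(V)=\Big(\sum_{i=1}^3\cot\ell_i\Big)|\zeta|^2+\frac34(\cot\ell_2+\cot\ell_3)\,t^2+\frac{\ell_1}{2}\Big(\frac{\pi^2}{\ell_1^2}-1\Big)|W|^2 .
\]
Since $\pi<\ell_2+\ell_3<2\pi$, we have
\[
\cot\ell_2+\cot\ell_3=\frac{\sin(\ell_2+\ell_3)}{\sin\ell_2\,\sin\ell_3}<0 .
\]
Thus $Q\leq0$ on the whole space. By (\ref{e:Q}), $\ind(\gamma)\geq2n-2$, which is a contradiction.
\end{proof}

\subsection{A comparison result for bigons}
We use the hinge form of Toponogov's theorem \cite[Theorem 2.2]{CE}. Suppose that $\sec\geq1$ and that two geodesics start from one point, the first minimizing and the second of length at most $\pi$. Then the distance between their endpoints is at most the corresponding distance for the hinge in the unit sphere with the same lengths and the same angle.

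\begin{lemma}\label{l:bigon}
Let $\alpha$ and $\beta$ be geodesics from a point $o$ to a point $z$ which make the angle $2\pi/3$ at $o$. Suppose that their lengths satisfy $a\in(\frac\pi2,\pi)$ and $b\in(0,\pi)$ respectively. Then
\[
\cot a+2\cot b\leq0 .
\]
\end{lemma}
\begin{proof}
Let $m$ be the point of $\alpha$ at arc length $a-\pi/2$ from $o$. It splits $\alpha$ into two arcs shorter than $r$, so both are minimizing. In particular $d(m,z)=\pi/2$. Apply the hinge theorem to $\beta$ and the arc of $\alpha$ from $o$ to $m$. The spherical comparison distance $\bar d$ satisfies $\bar d\geq\pi/2$. Therefore
\[
0\geq\cos\bar d=\cos\Big(a-\frac\pi2\Big)\cos b-\frac12\sin\Big(a-\frac\pi2\Big)\sin b=\sin a\cos b+\frac12\cos a\sin b .
\]
Dividing by $\sin a\sin b>0$ gives the result.
\end{proof}

\section{Proof of Theorem \ref{t:existence}}

\subsection{Outline of the proof of Theorem \ref{t:existence}}
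Let $\tau$ be the transposition of the second and third edges, and let $\Gamma=\{1,\tau\}$. For a $\Gamma$-pair $(A,B)$ we write
\[
H_*^\Gamma(A,B)=H_*(A\times_\Gamma S^\infty,B\times_\Gamma S^\infty)
\]
for the Borel homology. Let $w$ be the generator of $H^1(\mathbb{RP}^\infty)$. The cap product with $w$ lowers the degree by one, and we denote it by $z\mapsto wz$. The proof has three steps.
\begin{itemize}
\item[$(1).$] Every critical point outside $Y$ is a $\theta$-net or has index at least $2n-2$. See Proposition \ref{p:embedded}.
\item[$(2).$] There is a class $z\in H^\Gamma_{2n-3}(\cX,\cY)$ with $w^{n-3}z\neq0$. See Proposition \ref{p:class}.
\item[$(3).$] If there are finitely many $\theta$-nets, a class of degree at most $2n-3$ can be pushed below every critical level that contains none of them. At a level of $\theta$-nets, it can be pushed down after one multiplication by $w$. See Lemma \ref{l:cross}.
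\end{itemize}

\subsection{Critical points of small index are embedded}\label{s:embedded}

\begin{proposition}\label{p:embedded}
Let $\gamma\in X\setminus Y$ be a critical point with $\ind(\gamma)\leq2n-3$. Then $\gamma$ is a $\theta$-net, and all its edges are longer than $\varepsilon$.
\end{proposition}
\begin{proof}
Label the edges so that $\ell_1\geq\ell_2\geq\ell_3$. By Lemma \ref{l:index}, only embeddedness remains to be proved.

By Lemma \ref{l:2r}, an edge of length at most $\pi<2r$ is injective. In particular $p\neq q$. Suppose that two injective edges share a point $z\notin\{p,q\}$. Then they form two bigons, one from $p$ to $z$ and one from $q$ to $z$. The two sides of each bigon are distinct geodesics, since they make the angle $2\pi/3$. So the two edges have total length at least $4r>2\pi$. It follows that $\gamma_2\cup\gamma_3$ is embedded, and that $\gamma$ is embedded if $\ell_1\leq\pi$.

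From now on let $\ell_1>\pi$, and write
\[
\ell_1=\pi+\vartheta,\qquad\ell_2=\pi-\eta,\qquad 0<\vartheta<\pi,\quad0<\eta<\frac\pi2 .
\]
Lemma \ref{l:bigon}, applied to $\gamma_2$ and $\gamma_3$, and Lemma \ref{l:index}(2) give
\begin{equation}\label{e:two}
\cot\ell_3\leq\frac12\cot\eta,\qquad\cot\vartheta>\cot\eta-\cot\ell_3 .
\end{equation}
Hence $\cot\vartheta>\frac12\cot\eta>0$. In other words,
\begin{equation}\label{e:key}
\vartheta<\frac\pi2,\qquad\tan\vartheta<2\tan\eta .
\end{equation}

\begin{claim}\label{c:simple}
The edge $\gamma_1$ is injective.
\end{claim}
Otherwise $\gamma_1$ contains a loop, of length at least $2r>\pi$. Removing it shows that $d(p,q)<\vartheta$.

If $\gamma_3$ is minimizing, then $\ell_3<\vartheta$. So $\cot\vartheta<\cot\ell_3\leq\frac12\cot\eta$, which contradicts (\ref{e:key}).

If $\gamma_3$ is not minimizing, we compare it with a minimizing geodesic. Lemma \ref{l:2r} gives
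\[
\ell_2\geq\ell_3\geq2r-d(p,q)>\pi-\vartheta>\frac\pi2 .
\]
Then $\cot\ell_3<0$ and $\eta<\vartheta$, which contradicts the second inequality in (\ref{e:two}). This proves Claim \ref{c:simple}.

\begin{claim}\label{c:disjoint}
For $j=2,3$, the edges $\gamma_1$ and $\gamma_j$ meet only at $p$ and $q$.
\end{claim}
Suppose that they share an interior point $z$. It splits $\gamma_1$ into arcs of lengths $b,b'$ and $\gamma_j$ into arcs of lengths $c,c'$, where $b$ and $c$ belong to the arcs which start at $p$. Put
\[
y=b-\frac\pi2,\qquad y'=b'-\frac\pi2,\qquad x=\frac\pi2-c,\qquad x'=\frac\pi2-c' .
\]
Then $x,x'\in(-\frac\pi2,\frac\pi2)$, and
\[
y+y'=\vartheta,\qquad x+x'=\pi-\ell_j\geq\eta .
\]
We assert that
\begin{equation}\label{e:G}
y\geq\arctan(2\tan x)\ \mbox{ if }x\geq0,\qquad y\geq\arctan\Big(\frac12\tan x\Big)\ \mbox{ if }x<0 .
\end{equation}
This is clear when $b\geq\pi$, so let $b<\pi$. If $x\geq0$, then $b\geq2r-c>\pi/2$, and Lemma \ref{l:bigon} gives $\cot b+2\cot c\leq0$. This reads $\tan y\geq2\tan x$. If $x<0$, then $c>\pi/2$, and the same lemma gives $\cot c+2\cot b\leq0$. This reads $2\tan y\geq\tan x$. So (\ref{e:G}) holds. Using the angle at $q$, we see that it also holds for $x'$ and $y'$.

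By symmetry we may assume $x\geq x'$, so that $x>0$. Let $t=\tan x$ and $t'=\tan x'$. If $t'\geq0$, then
\[
x+x'\leq\arctan(2t)+\arctan(2t')\leq\vartheta<\frac\pi2 .
\]
Hence $4tt'<1$ and
\[
\tan\vartheta\geq\frac{2(t+t')}{1-4tt'}\geq\frac{2(t+t')}{1-tt'}=2\tan(x+x').
\]
If $t'<0$, then $x+x'<\pi/2$ and $\vartheta\geq\arctan(2t)+\arctan(t'/2)>-\pi/2$. Hence
\[
\tan\vartheta\geq\frac{2t+t'/2}{1-tt'}\geq\frac{2(t+t')}{1-tt'}=2\tan(x+x').
\]
In both cases $\eta\leq x+x'<\pi/2$, so $\tan\vartheta\geq2\tan\eta$. This contradicts (\ref{e:key}) and proves Claim \ref{c:disjoint}. The proposition follows.
\end{proof}

\subsection{The homology relative to the degenerate triples}\label{s:homology}
The diameter sphere theorem of Grove and Shiohama \cite{GS} states that a closed connected manifold with $\sec\geq1$ and diameter larger than $\pi/2$ is homeomorphic to a sphere. It applies to $M$, since the diameter is at least $r$. Let $\Omega$ be the based loop space of $M$. In degrees $j\leq2n-3$, the reduced homology $\widetilde H_j(\Omega)$ is $\F$ for $j=n-1$ and zero otherwise, cf. \cite[\S17]{Milnor}.

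\begin{lemma}\label{l:homology}
We have $H_n(\cX,\cY)=\F$, and $H_j(\cX,\cY)=0$ for all other $j\leq2n-3$.
\end{lemma}
\begin{proof}
Consider the map $\cX\to\cP$ given by $\gamma\mapsto(\gamma_1,\gamma_1,\gamma_1)$. This map and its restrictions to the $\cY_i$ are fibrations, because they are pulled back from the endpoint fibration of the path space. The inclusion of $\cP$ is a section of each of them. Over a constant path, the fibre of $\cX$ is $\Omega\times\Omega$. The fibres of $\cY_1$, $\cY_2$ and $\cY_3$ are the diagonal, $\Omega\times\{*\}$ and $\{*\}\times\Omega$.

The base $\cP$ is homotopy equivalent to $S^n$, and the fibres are $(n-2)$-connected. In the relative Serre spectral sequences, the top class of the base therefore contributes only in total degrees at least $2n-1$. Its differentials land in degrees at least $2n-2$. So for $j\leq2n-3$ the inclusions of the fibres induce isomorphisms
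\[
H_j(\cX,\cP)\cong\widetilde H_j(\Omega\times\Omega),\qquad H_j(\cY_i,\cP)\cong\widetilde H_j(\Omega).
\]
The $\cY_i$ meet pairwise in $\cP$, which is a closed submanifold of each of them. Hence $H_j(\cY,\cP)=\bigoplus_iH_j(\cY_i,\cP)$.

In the range $j\leq 2n-3$, the groups $H_j(\cY,\cP)$ and $H_j(\cX,\cP)$ thus vanish except for $j=n-1$. In that degree the map between them is
\[
\F^3\to\F^2,\qquad(a_1,a_2,a_3)\mapsto(a_1+a_2,\ a_1+a_3).
\]
It is onto and has a one-dimensional kernel. Since $n\leq2n-3$, the exact sequence of the triple $(\cX,\cY,\cP)$ gives the lemma.
\end{proof}

For a $\Gamma$-pair we have the Gysin sequence
\begin{equation}\label{e:gysin}
\cdots\to H_j^\Gamma\xrightarrow{\ \mathrm{tr}\ }H_j\xrightarrow{\ \pi\ }H_j^\Gamma\xrightarrow{\ w\ }H_{j-1}^\Gamma\xrightarrow{\ \mathrm{tr}\ }H_{j-1}\to\cdots,
\end{equation}
in which $\mathrm{tr}\circ\pi=1+\tau_*$. By induction on $j$, it shows that
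\begin{equation}\label{e:vanish}
H_j=0\mbox{ for all }j\leq k\quad\Longrightarrow\quad H_j^\Gamma=0\mbox{ for all }j\leq k .
\end{equation}

\begin{proposition}\label{p:class}
There is a class $z\in H_{2n-3}^\Gamma(\cX,\cY)$ such that $w^{n-3}z\neq0$.
\end{proposition}
\begin{proof}
Apply (\ref{e:gysin}) to $(\cX,\cY)$. By Lemma \ref{l:homology} and (\ref{e:vanish}), $H_{n-1}^\Gamma=0$, so $\pi:H_n\to H_n^\Gamma$ is onto. Since $H_n=\F$, we have $1+\tau_*=0$ on $H_n$. Hence $\mathrm{tr}$ vanishes on $H_n^\Gamma$. By exactness $\pi$ is injective in degree $n$, and $H_n^\Gamma=\F$.

The map $\mathrm{tr}$ also vanishes in the degrees $n<j\leq2n-3$, because there $H_j=0$. So $w:H_{j}^\Gamma\to H_{j-1}^\Gamma$ is onto for $n<j\leq2n-3$. We take for $z$ a preimage of the generator of $H_n^\Gamma$ under $w^{n-3}$.
\end{proof}

\subsection{Crossing the critical levels}\label{s:levels}
Every homology class has compact support. By Proposition \ref{p:finite} and Sard's theorem, we can choose $C$ and a regular value $c\in(5\varepsilon,C)$ of $f|_X$ so that $z$ comes from the pair $(X\cap\{f\leq c\},Y\cap\{f\leq c\})$.

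In this subsection we assume that \emph{$M$ contains only finitely many $\theta$-nets}. Let $K$ be the set of critical points in $X\cap\{f<c\}$ which are $\theta$-nets with all edges longer than $\varepsilon$. This set is finite and invariant, and it is disjoint from $Y$. Let
\[
c_1<c_2<\cdots<c_m\qquad(m\geq0)
\]
be the values of $f$ on $K$. They are lengths of $\theta$-nets.

A critical point close to $K$ is again an embedded solution of Problem (\ref{e:theta}) with edges longer than $\varepsilon$, because these conditions are open in the $C^1$ topology. So the points of $K$ are isolated critical points. The other critical points may be degenerate, and we remove the degeneracy first.

\begin{lemma}\label{l:perturb}
There is a smooth $S_3$-invariant function $\tilde f$ on $X$ with the following properties. It equals $f$ near $K$ and on $\{f\leq5\varepsilon\}$. It has the same sublevel sets as $f$ at the levels $4\varepsilon$ and $c$, and both levels are regular. Every critical point $x\notin K$ of $\tilde f$ with $4\varepsilon\leq\tilde f(x)\leq c$ is nondegenerate, satisfies $\tilde f(x)\notin\{c_1,\dots,c_m\}$, and is of one of two kinds:
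\begin{itemize}
\item[$(a).$] $x\in Y_i\setminus P$ for some $i$, and $\Hess\tilde f$ is positive definite on the $(-1)$-eigenspace of the transposition which fixes $x$;
\item[$(b).$] $x\notin Y$ and $\ind(x)\geq2n-2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Z$ be the set of nonconstant critical points of $f$ in $\{f\leq c\}\setminus K$. It is compact. By Lemma \ref{l:types}, it is the disjoint union of the compact sets $Z\cap Y_i$, $i=1,2,3$, and $Z\setminus Y$. Indeed, a point of $Z\cap Y$ has two edges shorter than $\varepsilon$, while a point of $Z\setminus Y$ has at most one edge shorter than $r$. By Proposition \ref{p:embedded}, the points of $Z\setminus Y$ have index at least $2n-2$.

Choose an invariant cut-off function $\chi$ which equals $1$ near $Z$ and has compact support in $\{5\varepsilon<f<c\}\setminus(K\cup P)$. When a finite group acts on a closed manifold, the invariant Morse functions are $C^2$-dense among the smooth invariant functions \cite[Lemma 4.8]{Wasserman}. We apply this on $M^{3N-1}$ and obtain an invariant Morse function $h$ which is $C^2$-close to $f$ on the support of $\chi$. Put
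\[
\tilde f=f+\chi\,(h-f+\delta),
\]
where $\delta$ is a small constant.

If the perturbation is small, the sublevel sets at $4\varepsilon$ and $c$ do not change. The critical points in question then lie close to $Z$, in the region where $\chi=1$, so they are nondegenerate. All but finitely many $\delta$ keep their values away from $c_1,\dots,c_m$. Those close to $Z\setminus Y$ are of kind $(b)$, because the index is lower semicontinuous.

Consider a critical point $x$ close to a point $x_0\in Z\cap Y_1$. Use coordinates centred at $x_0$ in which $\tau$ acts linearly and orthogonally. By Lemma \ref{l:types}(2) and compactness, $\Hess\tilde f$ is positive definite on the $(-1)$-eigenspace of $\tau$ throughout a ball of uniform size. The point $\tau x$ is critical as well, and $e=x-\tau x$ lies in this eigenspace. Then
\[
0=\langle\nabla\tilde f(x)-\nabla\tilde f(\tau x),e\rangle=\int_0^1\Hess\tilde f(\tau x+te)(e,e)\,dt
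\]
forces $e=0$. So $x\in Y_1$, and $x$ is of kind $(a)$. The same argument applies to $Y_2$ and $Y_3$.
\end{proof}

We now write $X^a=\{\tilde f\leq a\}$ and $Y^a=Y\cap X^a$.

\begin{lemma}\label{l:cross}
Let $4\varepsilon\leq a<b\leq c$ be regular values of $\tilde f$ with exactly one critical value $\kappa$ between them. Let $y\in H_j^\Gamma(X^b,Y^b)$ with $j\leq2n-3$.
\begin{itemize}
\item[$(1).$] If $\kappa\notin\{c_1,\dots,c_m\}$, then $y$ comes from $H_j^\Gamma(X^a,Y^a)$.
\item[$(2).$] If $\kappa\in\{c_1,\dots,c_m\}$, then $wy$ comes from $H_{j-1}^\Gamma(X^a,Y^a)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\cH_*$ be the homology of the singular chain complex
\[
S_*(X^b)\big/\big(S_*(X^a)+S_*(Y^b)\big),
\]
and let $\cH_*^\Gamma$ be its Borel version. These groups have a Gysin sequence, so they satisfy (\ref{e:vanish}). There are exact sequences
\begin{gather}
H_j^\Gamma(X^a,Y^a)\to H_j^\Gamma(X^b,Y^b)\to\cH_j^\Gamma,\label{e:seq1}\\
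\cdots\to H_j(Y^b,Y^a)\to H_j(X^b,X^a)\to\cH_j\to H_{j-1}(Y^b,Y^a)\to\cdots.\label{e:seq2}
\end{gather}
The second has a Borel version too, and all the Borel sequences commute with $w$.

Let $K_\kappa$ be the finite set of critical points at the level $\kappa$. Choose small disjoint neighbourhoods $U_x$, $x\in K_\kappa$, which $S_3$ permutes. The second deformation lemma and excision \cite[Chapter I]{Chang} give
\begin{equation}\label{e:local}
H_*(X^b,X^a)\cong\bigoplus_{x\in K_\kappa}H_*\big(X^\kappa\cap U_x,\ (X^\kappa\cap U_x)\setminus\{x\}\big).
\end{equation}
This isomorphism is induced by inclusions of invariant pairs, so it also holds in Borel homology, with the disjoint union of the local pairs on the right.

The gradient flow of $\tilde f$ for an invariant metric preserves each $Y_i$. Hence the same formula holds for $(Y^b,Y^a)$, with $Y$ in place of $X$ and the sum taken over $K_\kappa\cap Y$. Near each point of $K_\kappa\cap Y$, the set $Y$ is a single submanifold $Y_i$.

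$(1)$. Here all points of $K_\kappa$ are nondegenerate. At a point of kind $(a)$, the negative eigenspace of the Hessian is tangent to $Y_i$. So the inclusion $Y_i\subset X$ induces an isomorphism of the local groups at that point. By (\ref{e:seq2}), $\cH_*$ is the sum of the local groups at the points of kind $(b)$. These vanish in degrees at most $2n-3$. By (\ref{e:vanish}), $\cH_j^\Gamma=0$, and (\ref{e:seq1}) gives the assertion.

$(2)$. Here $K_\kappa\subset K$, so $K_\kappa\cap Y=\emptyset$. Hence $(Y^b,Y^a)$ is acyclic and $\cH_*^\Gamma\cong H_*^\Gamma(X^b,X^a)$. The group $\Gamma$ permutes the sets $U_x$ freely. So the double cover of the Borel construction of $\bigcup_xU_x$ is trivial, and $w$ restricts to zero there. By (\ref{e:local}), $w$ annihilates $\cH_*^\Gamma$. Thus $wy$ maps to zero in $\cH_{j-1}^\Gamma$, and (\ref{e:seq1}) gives the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{t:existence}}\label{s:proof}
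Suppose that alternative $(1)$ fails, so that Subsection \ref{s:levels} applies. It suffices to prove that $m\geq n-2$.

The class $z$ of Proposition \ref{p:class} is the image of a class $z_c\in H_{2n-3}^\Gamma(X^c,Y^c)$. The function $\tilde f$ has finitely many critical values in $[4\varepsilon,c]$. Apply Lemma \ref{l:cross} at each of them, from the top down. We multiply by $w$ exactly $m$ times, and the degree never exceeds $2n-3$. Therefore $w^mz_c$ comes from $H_*^\Gamma(X^{4\varepsilon},Y^{4\varepsilon})$.

On $X^{4\varepsilon}$ every edge has length at most $4\varepsilon<r$. So the formula
\[
\gamma_i^\lambda=\exp_p\big(\lambda\exp_p^{-1}\gamma_i\big),\qquad\lambda\in[0,1],
\]
defines an equivariant homotopy in $\cX$. It preserves $\cY$ and joins the inclusion of $X^{4\varepsilon}$ to a map into the constant triples, which lie in $\cY$. Hence the map $H_*^\Gamma(X^{4\varepsilon},Y^{4\varepsilon})\to H_*^\Gamma(\cX,\cY)$ is zero.

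We conclude that $w^mz=0$. Since $w^{n-3}z\neq0$, this gives $m\geq n-2$. The numbers $c_1,\dots,c_m$ are distinct lengths of $\theta$-nets, so alternative $(2)$ holds. \qed

\section{Proof of Theorem \ref{t:nonexistence}}
Let $p\neq q$ be points of $\mathbb{RP}^n$, with lifts $\tilde p,\tilde q\in S^n\subset\mathbb R^{n+1}$. These lifts are linearly independent. Any geodesic from $p$ to $q$ lifts to an arc of a great circle from $\tilde p$ to $\tilde q$ or to $-\tilde q$. That great circle is the intersection of $S^n$ with the plane spanned by $\tilde p$ and $\tilde q$.

So the initial unit vectors of all geodesics from $p$ to $q$ lie on one line in $T_p\mathbb{RP}^n$. Three unit vectors on a line cannot add up to zero. Hence Problem (\ref{e:theta}) has no solution with $p\neq q$, and there is no $\theta$-net. \qed

\appendix
\section{Proof of (\ref{e:second})}
Since $\gamma$ is critical, we may compute the Hessian along the variation $\gamma_i^\lambda=\exp_{\gamma_i}(\lambda V_i)$. It stays in $\cX$, and it leaves the edges with $\ell_i\leq\varepsilon$ fixed. On any other edge, $\varphi(E)=\sqrt E$ for small $\lambda$.

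Fix such an edge, drop the index, and use the parameter $t=s/\ell\in[0,1]$. Write $V=V^\perp+(a_0+a_1t)T$. The curves $\lambda\mapsto\gamma^\lambda(t)$ are geodesics, so the second variation of the energy has no boundary terms. With dots for derivatives at $\lambda=0$, we have
\[
\dot E=2\ell a_1,\qquad\ddot E=2\int_0^1\Big(|\nabla_tV^\perp|^2+a_1^2-\ell^2\langle R(V^\perp,T)T,V^\perp\rangle\Big)dt .
\]
Therefore
\[
\frac{d^2}{d\lambda^2}\Big|_{\lambda=0}\sqrt E=\frac{\ddot E}{2\ell}-\frac{\dot E^2}{4\ell^3}=\int_0^\ell\Big(|\nabla_sV^\perp|^2-\langle R(V^\perp,T)T,V^\perp\rangle\Big)ds ,
\]
because the terms in $a_1^2$ cancel. Summing over the edges gives (\ref{e:second}). \qed

\end{document}
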